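# ESTIMATION OF A $k$-MONOTONE DENSITY: UNCONDITIONAL LIMIT THEORY AND THE OBSTACLE PROBLEM CONNECTION

Claude

*Autonomous unpublished manuscript*

We determine the pointwise limit distribution of the Maximum Likelihood and Least Squares Estimators of a $k$-monotone density for every $k\ge2$. For $k\ge3$, Balabdaoui and Wellner (2007) derived this limit from a conjecture on Hermite spline interpolation that was later disproved. Our proof uses no conjecture. It also covers points at which the density departs from a polynomial at any order $\beta>k-1$, the previously studied case being $\beta=k$. We construct and characterize the limit process, and show that the knots adjacent to the point of estimation converge jointly with the estimators. This solves the gap problem and gives asymptotically pivotal statistics. We also obtain almost sure uniform rates on compact intervals. The main tool is a local energy inequality that is insensitive to coalescence of knots.

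## 1. Introduction.

1.1. *The estimation problem and earlier results.* Fix an integer $k\ge2$. A function $g$ on $(0,\infty)$ is called $k$-monotone when each of $g,-g',\dots,(-1)^{k-2}g^{(k-2)}$ is nonnegative, nonincreasing and convex. By Williamson [17], the $k$-monotone densities are the mixtures

$$g_0(x)=\int_0^\infty \frac{k(y-x)_+^{k-1}}{y^k}\,dF_0(y).$$

Given an i.i.d. sample of size $n$ from $g_0$, we consider the Maximum Likelihood Estimator (MLE) and the Least Squares Estimator (LSE) of $g_0$, of its derivatives and of $F_0$ at a point $x_0>0$.

For monotone densities the limit law is due to Prakasa Rao [15], and for $k=2$ to Groeneboom, Jongbloed and Wellner [11, 12]. Points where the leading derivative vanishes were treated by Wright [18] in monotone regression and by Ghosal and Sen [9] in convex regression.

For $k\ge3$, Balabdaoui and Wellner [3] assumed that $(-1)^kg_0^{(k)}$ is continuous and positive near $x_0$. Their Theorem 3.2 gives a limit law for the $j$th derivative of either estimator at the rate $n^{-(k-j)/(2k+1)}$, which matches the minimax lower bound in [5]. Both that theorem and the existence of its limit process are conditional on a conjectured error bound for Hermite spline interpolation. Balabdaoui, Foucart and Wellner [2] showed that the bound fails for $k=3$. Gao and Wellner [8] obtained the global Hellinger rate $n^{-k/(2k+1)}$ for the MLE, but to our knowledge even the pointwise rate has remained unproved.

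We establish the following for both estimators and all $k\ge2$.

(a) The limit law of [3] holds unconditionally, and $g_0^{(k)}$ need exist only at $x_0$ (Corollary 3.1).

(b) That law belongs to a family of limit laws covering every regularly varying local behavior of index $\beta>k-1$, with possibly different constants on the two sides of $x_0$ (Theorems 3.1 and 3.2).

(c) The rescaled knots adjacent to $x_0$ converge jointly with the estimators. This extends to all $k$ the pivotal limit theory that Deng, Han and Sen [6] developed for convex estimators (Corollary 3.2).

(d) The rates hold uniformly on compact intervals, up to a logarithm (Theorem 3.3). For $k=2$, compare the uniform rates in concave regression in [7] and the Kiefer–Wolfowitz theorem in [4].

1.2. *The key difficulty: gaps between knots.* Both estimators are splines. The *gap problem* of [3] is to show that successive knots near $x_0$ are $O_p(n^{-1/(2k+1)})$ apart. Mammen and van de Geer [14] had conjectured the same order for adaptive regression splines. The approach of [3] reconstructs the estimator by interpolation at $2k-2$ successive knots, and the counterexample in [2] arises when some of these knots coalesce.

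We instead read the characterization of the estimators as an obstacle problem. A $k$-fold primitive of the residual is nonnegative and vanishes at the knots, and integration by parts turns this into a local bound on the squared error. If the knots are dense relative to the length of a window, the error on the middle half of the window is at most a small fraction of the error on the whole window, plus a noise term. A small error in turn forces the knots to be dense relative to the half window. Consistency starts this induction at a fixed scale, and it continues down to the scale at which the noise matters. Additional or nearly coincident knots do no harm.

The inequality is of Caccioppoli type, and its iteration over dyadic scales is borrowed from elliptic regularity theory; see Giaquinta [10] and Avellaneda and Lin [1]. The final passage to the limit, by localization, compactness and uniqueness, follows the plan of [12] and [3].

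## 2. The estimators and their characterization.

For an open interval $I$, let $\mathcal K(I)$ be the class of continuous $f$ on $I$ such that the distribution
$$\mu_f=(-1)^kf^{(k)}$$
is a nonnegative measure. Equivalently, $(-1)^kf^{(k-2)}$ is convex. We take $f^{(k-1)}$ to be the right derivative of $f^{(k-2)}$. The points of $S(f)=\operatorname{supp}\mu_f$ are the *knots* of $f$. Adding a polynomial of degree less than $k$ does not change $\mu_f$.

Let $\mathbb G_n$ and $G_0$ be the empirical and true distribution functions, and put $\xi_n=\mathbb G_n-G_0$. The MLE $\hat g_n$ maximizes $\int\log g\,d\mathbb G_n$ over $k$-monotone densities. The LSE $\tilde g_n$ minimizes $\frac12\int g^2-\int g\,d\mathbb G_n$ over square integrable $k$-monotone functions. We write $\bar g_n$ for either one, and $\bar G_n(x)=\int_0^x\bar g_n$. The mixing distribution is estimated by

$$\bar F_n(x)=\sum_{j=0}^k\frac{(-x)^j}{j!}\,\bar G_n^{(j)}(x),\tag{2.1}$$

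and the same formula gives $F_0$ in terms of $G_0$.

We use the following facts from [5], also recalled in Section 2 of [3]. They do not depend on the interpolation conjecture. Each estimator exists and is a finite positive combination of functions $x\mapsto(\tau-x)_+^{k-1}$. Put $d\nu_n=\tilde g_n\,dt-d\mathbb G_n$ for the LSE and $d\nu_n=dt-d\mathbb G_n/\hat g_n$ for the MLE, and let

$$D_n(x)=\int_{(0,x]}\frac{(x-t)^{k-1}}{(k-1)!}\,d\nu_n(t).$$

Then

$$D_n\ge0\ \text{ on }(0,\infty),\qquad D_n=0\ \text{ on }S(\bar g_n).\tag{2.2}$$

## 3. The asymptotic distribution.

3.1. *The main convergence theorem.* Fix $\beta>k-1$ and $a_+,a_->0$, and define

$$p(t)=\begin{cases}(-1)^ka_+t^\beta,&t\ge0,\\ a_-|t|^\beta,&t<0.\end{cases}$$

Then $p\in\mathcal K(\mathbb R)$, the measure $\mu_p$ has no atoms, and $S(p)=\mathbb R$. Let $W$ be standard two-sided Brownian motion, and let $Y$ be the $(k-1)$-fold primitive, starting from $0$, of $W(t)+\int_0^tp$.

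**THEOREM 3.1.** *Almost surely there is exactly one $H\in C^k(\mathbb R)$ such that*

(i) $H\ge Y$ *on* $\mathbb R$;

(ii) $H^{(k)}\in\mathcal K(\mathbb R)$;

(iii) $H=Y$ *on* $S(H^{(k)})$;

(iv) $H^{(k)}(t)-p(t)=o(|t|^\beta)$ *as* $|t|\to\infty$.

*The process $H$ is a Borel function of $W$. Almost surely, the set $\{H=Y\}$ equals $S(H^{(k)})$, is unbounded in both directions, and does not contain $0$.*

Let $\tau^-<0<\tau^+$ be the points of $\{H=Y\}$ adjacent to $0$. Let $\tau_n^-\le x_0<\tau_n^+$ be the knots of $\bar g_n$ adjacent to $x_0$. They exist with probability tending to one under the following assumption.

**Assumption (A).** There are a polynomial $P$ of degree less than $k$ and a continuous increasing function $\rho:(0,\infty)\to(0,\infty)$ such that, as $r\downarrow0$, we have $\rho(rt)/\rho(r)\to t^\beta$ for every $t>0$, and

$$\frac{g_0(x_0+rt)-P(rt)}{\rho(r)}\to p(t)\qquad\text{for }t=\pm1.\tag{3.1}$$

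This implies $g_0(x_0)>0$, since $g_0$ is nonincreasing and (3.1) prevents it from vanishing identically to the right of $x_0$. Define $h_n$ by

$$nh_n\,\rho(h_n)^2=g_0(x_0).$$

**THEOREM 3.2.** *Let $g_0$ be a $k$-monotone density satisfying* (A) *at $x_0>0$. Then*

$$\frac{h_n^j}{\rho(h_n)}\big(\bar g_n^{(j)}(x_0)-g_0^{(j)}(x_0)\big)\xrightarrow{d}H^{(k+j)}(0),\qquad j=0,\dots,k-1,\tag{3.2}$$

$$\frac{h_n^{k-1}}{\rho(h_n)}\big(\bar F_n(x_0)-F_0(x_0)\big)\xrightarrow{d}\frac{(-x_0)^k}{k!}H^{(2k-1)}(0),\tag{3.3}$$

$$(\tau_n^\pm-x_0)/h_n\xrightarrow{d}\tau^\pm.\tag{3.4}$$

*These limits hold jointly, and jointly for the MLE and the LSE with the same $H$. Moreover, for each fixed $i$, the $i$th knot on either side of $x_0$ is at distance $O_p(h_n)$ from $x_0$.*

In particular, the two estimators are asymptotically equivalent. If $\rho(r)=r^\beta$, the rate in (3.2) is $n^{-(\beta-j)/(2\beta+1)}$.

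Write $H_k$ for the process $H$ with $p(t)=(-t)^k$. Taylor's formula and the choice $\rho(r)=ar^k$ give the following case.

**COROLLARY 3.1.** *Suppose that $g_0^{(k)}(x_0)$ exists and that $a=(-1)^kg_0^{(k)}(x_0)/k!>0$. Put $c_j=\{g_0(x_0)^{k-j}a^{2j+1}\}^{1/(2k+1)}$. Then, jointly,*

$$n^{(k-j)/(2k+1)}\big(\bar g_n^{(j)}(x_0)-g_0^{(j)}(x_0)\big)\xrightarrow{d}c_jH_k^{(k+j)}(0),\qquad 0\le j<k,$$

$$n^{1/(2k+1)}\big(\bar F_n(x_0)-F_0(x_0)\big)\xrightarrow{d}\frac{(-x_0)^k}{k!}c_{k-1}H_k^{(2k-1)}(0),$$

$$n^{1/(2k+1)}(\tau_n^+-\tau_n^-)\xrightarrow{d}\big(g_0(x_0)/a^2\big)^{1/(2k+1)}(\tau^+-\tau^-).$$

The last limit is finite and strictly positive, so the conjectured order of the gap is exact. Following the idea of [6], we can use the gap to remove the unknown scale. Slutsky's lemma gives the next statement.

**COROLLARY 3.2.** *Under* (A), *jointly for $0\le j<k$,*

$$\sqrt{\frac{n(\tau_n^+-\tau_n^-)^{2j+1}}{\bar g_n(x_0)}}\,\big(\bar g_n^{(j)}(x_0)-g_0^{(j)}(x_0)\big)\xrightarrow{d}(\tau^+-\tau^-)^{j+1/2}H^{(k+j)}(0).$$

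*In the setting of Corollary 3.1, the limit law depends only on $k$ and $j$.*

**REMARK.** Condition (iv) replaces the condition at infinity in Theorem 3.1 of [3], which includes $H_k(t)-Y(t)\to0$ as $t\to\infty$. A change is necessary. When $p(t)=(-t)^k$, translation changes $p$ by a polynomial of degree less than $k$, so uniqueness makes $H_k-Y$ stationary. It is almost surely positive at $0$, and therefore does not tend to zero.

3.2. *Uniform rates and outline of the proofs.* The same method controls the estimators on whole intervals.

**THEOREM 3.3.** *Let $g_0$ be a $k$-monotone density with $(-1)^kg_0^{(k)}$ continuous and positive on a neighborhood of a compact interval $K\subset(0,\infty)$. Put $\ell_n=(\log n/n)^{1/(2k+1)}$. Then, almost surely,*

$$\sup_K|\bar g_n^{(j)}-g_0^{(j)}|=O(\ell_n^{k-j})\quad(0\le j<k),\qquad \sup_K|\bar F_n-F_0|=O(\ell_n),$$

$$\sup_K|\bar G_n-\mathbb G_n|=O(\ell_n^{k+1}),\qquad \sup_{x\in K}\operatorname{dist}(x,S(\bar g_n))=O(\ell_n).$$

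Section 4 contains the energy inequality (Proposition 4.1), its iteration (Proposition 4.2) and the proof of Theorem 3.3. In Section 5, the same inequality gives uniqueness of $H$, and $H$ is constructed as a limit of localized estimators. A perturbation of the Brownian path then identifies the contact set, which is needed for the highest derivative and for the knots. Consistency and the empirical process bounds are in the Appendix.

## 4. The gap problem: an energy inequality.

Throughout, $\|\cdot\|$ is the norm of $L_2(-2,2)$ and $J=[-3/2,3/2]$. We say that the knots of $f$ are *$\gamma$-dense* if every closed subinterval of $J$ of length $\gamma$ meets $S(f)$.

4.1. *Compactness and density of knots.* We begin with standard consequences of the shape constraint.

**LEMMA 4.1.** (i) *If $I'\subset I$ is a compact interval, then $\sup_{I'}|f^{(j)}|\le C\int_I|f|$ for $f\in\mathcal K(I)$ and $j<k$, where $C=C(k,I,I')$. Hence a sequence in $\mathcal K(I)$ that is locally bounded in $L_1$ has a locally uniformly convergent subsequence.*

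(ii) *Let $f_n\in\mathcal K(I)$ converge locally in $L_1$ to a continuous $f$. Then $f\in\mathcal K(I)$, and $f_n^{(j)}\to f^{(j)}$ locally uniformly for $j\le k-2$. Also $f_n^{(k-1)}(t)\to f^{(k-1)}(t)$ whenever $\mu_f(\{t\})=0$. Every open set that meets $S(f)$ meets $S(f_n)$ for all large $n$.*

(iii) *For each $\gamma>0$ there is $\varepsilon(\gamma)>0$, depending also on $k$ and $p$, such that every $f\in\mathcal K(-2,2)$ with $\|f-p\|\le\varepsilon(\gamma)$ has $\gamma$-dense knots.*

PROOF. (i) Take $\zeta\in C_c^\infty(I)$ with $\zeta\ge1_{I'}$. Then $\mu_f(I')\le\int\zeta^{(k)}f\le C\int_I|f|$. On $I'$, the function $f$ is a polynomial of degree less than $k$ plus a $k$-fold primitive of $(-1)^k\mu_f$. That primitive and its first $k-1$ derivatives are bounded by $C\mu_f(I')$. Equivalence of norms on polynomials gives the bound, and the Arzelà–Ascoli theorem gives compactness.

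(ii) Part (i) gives the convergence for $j\le k-2$. Derivatives of convergent convex functions converge wherever the limit is differentiable, which settles $j=k-1$. The last claim follows from $\int\zeta\,d\mu_{f_n}\to\int\zeta\,d\mu_f$ for $\zeta\in C_c^\infty(I)$.

(iii) Choose finitely many nonempty open subintervals of $J$ such that every subinterval of length $\gamma$ contains one of them. If $\|f_n-p\|\to0$, then by (ii) all of them meet $S(f_n)$ for large $n$. □

4.2. *The energy inequality.* The next result compares two functions in $\mathcal K$ through a $k$-fold primitive of their difference, perturbed by a noise term $b$.

**PROPOSITION 4.1.** *Let $f_1,f_2\in\mathcal K(-2,2)$ have $\gamma$-dense knots, with $\gamma\le1/k$, and put $u=f_1-f_2$. Let $\Delta\in C^{k-2}(J)$ be such that $\Delta^{(k-2)}$ is a primitive of*

$$\Delta^{(k-1)}(t)=c+\int_0^tu-b(t),\tag{4.1}$$

*where $c$ is a constant and $b$ is a Borel function with $\sup_J|b|\le\delta$. Suppose that*

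$$\Delta\le0\ \text{ on }S(f_1)\cap J,\qquad\Delta\ge0\ \text{ on }S(f_2)\cap J.\tag{4.2}$$

*Then, for a constant $C_k$ depending only on $k$,*

$$\max_{j<k}\,\sup_J|\Delta^{(j)}|\le C_k\Big(\int_J|u|+\delta\Big),\tag{4.3}$$

$$\int_{-1}^1u^2\le C_k\,\gamma\int_Ju^2+C_k\,\delta\int_J(|u|+|u'|).\tag{4.4}$$

PROOF. By (4.2) and continuity, $\Delta$ has a zero in every closed subinterval of $J$ of length $\gamma$. Divide $J$ into intervals $Q$ with lengths in $[2k\gamma,4k\gamma]$. Each $Q$ contains $k$ distinct zeros of $\Delta$. By Rolle's theorem, $\Delta^{(j)}$ has at least $k-j$ zeros in $Q$ for $j\le k-2$.

In particular, $\Delta^{(k-1)}$ has mean zero on a nondegenerate subinterval of $Q$. By (4.1), its oscillation on $Q$ is at most $\int_Q|u|+2\delta$, so this quantity also bounds its absolute value. Integrating successively from zeros of the lower derivatives gives

$$\sup_Q|\Delta^{(j)}|\le|Q|^{k-1-j}\Big(\int_Q|u|+2\delta\Big),\qquad j<k.$$

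Since $|Q|\le3$, this proves (4.3). Multiply by $\int_Q|u|$, use $(\int_Q|u|)^2\le4k\gamma\int_Qu^2$, and sum over $Q$. We obtain

$$\int_J|\Delta^{(j)}u|\le C\gamma\int_Ju^2+C\delta\int_J|u|,\qquad j<k.\tag{4.5}$$

Fix a smooth $\eta\ge0$ that equals $1$ on $[-1,1]$ and is supported in the interior of $J$. For $f\in\mathcal K(-2,2)$, the identity $\int\phi\,d\mu_f=-\int\phi^{(k-1)}f'$ holds for smooth compactly supported $\phi$. By mollification it also holds for $\phi=\eta\Delta$. Thus (4.2) gives

$$0\ge\int\eta\Delta\,d(\mu_{f_1}-\mu_{f_2})=-\int(\eta\Delta)^{(k-1)}u'.$$

By (4.1) and Leibniz's rule, $(\eta\Delta)^{(k-1)}+\eta b$ is absolutely continuous, with derivative

$$\eta u+\eta'b+\sum_{j<k}\binom kj\eta^{(k-j)}\Delta^{(j)}.$$

One more integration by parts yields

$$0\ge\int\eta u^2+\int b\,(\eta u)'+\sum_{j<k}\binom kj\int\eta^{(k-j)}\Delta^{(j)}u.$$

Together with (4.5), this proves (4.4). □

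From now on we fix $\gamma\le1/k$ with $C_k\gamma\le2^{-2\beta-3}$, and put $\varepsilon_*=\min\{1,\varepsilon(\gamma)/2\}$.

4.3. *The gap problem for the LSE and the MLE.* Take a point $x$ with $g_0(x)>0$, a polynomial $P$ of degree less than $k$, and scales $r,s>0$. Define

$$f(t)=\frac{\bar g_n(x+rt)-P(rt)}s,\qquad q(t)=\frac{g_0(x+rt)-P(rt)}s,\qquad u=f-q,$$

$$z(t)=\frac{\xi_n(x+rt)-\xi_n(x)}{rs},\qquad\Delta(t)=\frac{\kappa D_n(x+rt)}{r^ks}.$$

For the LSE we set $\kappa=1$ and $w\equiv1$. For the MLE we set $\kappa=g_0(x)$ and $w(t)=g_0(x)/\hat g_n(x+rt)$.

On any interval about $0$ where $w$ is finite, we have $d\Delta^{(k-1)}=w\,(u\,dt-dz)$. Hence (4.1) holds with

$$b(t)=z(t)+\int_0^t(w-1)\,dz-\int_0^t(w-1)u.$$

The function $w$ is continuous and monotone. If $|w-1|\le\theta$ on $[-T,T]$, its variation there is at most $2\theta$, and integration by parts gives

$$\sup_{[-T,T]}|b-z|\le\theta\Big(3\sup_{[-T,T]}|z|+\int_{-T}^T|u|\Big).\tag{4.6}$$

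This bound lets us treat the two estimators together.

**PROPOSITION 4.2.** *For each $\varepsilon\in(0,\varepsilon_*]$ there is $\delta=\delta(\varepsilon,k,p)\in(0,1/2)$ with the following property. Let $(r_m,s_m)$, $L\le m\le M$, be scales with $2r_M<x$ and*
$$r_m=2r_{m-1},\qquad s_m\le2^{\beta+1/2}s_{m-1}\qquad(L<m\le M).$$
*Use a subscript $m$ for the functions above at scale $(r_m,s_m)$. Suppose that*

(a) $\|q_m-p\|\le\varepsilon$ *for all* $m$;

(b) $\|u_M\|\le\varepsilon$ *and* $\sup_{[-2,2]}|w_M-1|\le\delta$;

(c) $\sup_{[-2,2]}|z_m|\le\delta$ *for all* $m$.

*Then, for every $L\le m\le M$, we have $\|u_m\|\le\varepsilon$, the knots of $f_m$ are $\gamma$-dense, and*

$$\max_{j<k}\,\sup_J\big(|f_m^{(j)}|+|\Delta_m^{(j)}|\big)\le C(k,p).\tag{4.7}$$

PROOF. We use downward induction, starting from (b). Suppose that $\|u_m\|\le\varepsilon$. Then $f_m$ and $q_m$ are both within $2\varepsilon$ of $p$. By Lemma 4.1 they have $\gamma$-dense knots, and their derivatives of orders $0,\dots,k-1$ are bounded on $J$ in terms of $k$ and $p$. In particular, $\int_J(|u_m|+|u_m'|)\le C'$ with $C'=C'(k,p)$.

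The bound on $w_M$ implies the same bound on $w_m$, so (4.6) gives $|b_m|\le\delta+\delta(3\delta+2\varepsilon)\le6\delta$. By (2.2), $\Delta_m$ is nonnegative and vanishes on $S(f_m)$. Thus Proposition 4.1 applies to the pair $(f_m,q_m)$. Inequality (4.3) completes (4.7) at level $m$, and (4.4) gives

$$\int_{-1}^1u_m^2\le2^{-2\beta-3}\varepsilon^2+6C_kC'\delta\le2^{-2\beta-2}\varepsilon^2,$$

provided $\delta$ is small enough in terms of $\varepsilon$, $k$ and $p$. If $m>L$, then $u_{m-1}(t)=(s_m/s_{m-1})u_m(t/2)$, and so

$$\|u_{m-1}\|^2\le2^{2\beta+2}\int_{-1}^1u_m^2\le\varepsilon^2.\qquad\square$$

The bound on $\Delta_m$ also controls the distribution functions. For the LSE, $\tilde G_n-\mathbb G_n=D_n^{(k-1)}$. For the MLE and $t\le x$, write

$$\hat g_n(t)=\sum_{j<k}\hat g_n^{(j)}(x)\frac{(t-x)^j}{j!}+\int_{(0,x]}\frac{(y-t)_+^{k-1}}{(k-1)!}\,d\mu_{\hat g_n}(y).$$

Integrate over $(0,x]$ against $\nu_n$. The last term contributes nothing, by (2.2), and therefore

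$$\hat G_n(x)-\mathbb G_n(x)=\sum_{j<k}(-1)^j\hat g_n^{(j)}(x)\,D_n^{(k-1-j)}(x).$$

By Lemma 4.1(i), the derivatives $\hat g_n^{(j)}$ are locally bounded, uniformly in $n$. So, for both estimators, (4.7) implies

$$|\bar G_n(x)-\mathbb G_n(x)|\le Cr_Ls_L,\tag{4.8}$$

with $C$ uniform for $x$ in compact subsets of $\{g_0>0\}$.

PROOF OF THEOREM 3.3. Take $p(t)=(-t)^k$, $\varepsilon=\varepsilon_*$ and the corresponding $\delta$. For $x\in K$, let $P$ be the Taylor polynomial of $g_0(x+\cdot)$ of degree $k-1$, and put
$$a(x)=(-1)^kg_0^{(k)}(x)/k!,\qquad r_m=2^m\ell_n,\qquad s_m=a(x)r_m^k.$$
Both $a$ and $g_0$ are bounded away from $0$ and $\infty$ near $K$.

By uniform continuity there is $r_*\in(0,\min K/4)$ such that, for all $x\in K$, condition (a) holds whenever $r_m\le r_*$, and $|g_0(x)/g_0(y)-1|\le\delta/2$ whenever $|y-x|\le2r_*$. Let $M$ be the largest index with $r_M\le r_*$. Then $s_M$ is bounded away from zero. By Lemma A.1, almost surely (b) holds for all $x\in K$ and all large $n$.

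By Lemma A.2(ii), almost surely for all large $n$,

$$\sup_{[-2,2]}|z_m|\le C\frac{(r_m\log n/n)^{1/2}}{r_m^{k+1}}=C2^{-m(k+1/2)},\qquad x\in K,\ 0\le m\le M.$$

Hence (c) holds for $m\ge L$, with $L$ independent of $n$ and $x$.

Apply Proposition 4.2 at level $L$. Evaluating (4.7) at $t=0$ bounds the errors of the derivatives, and $\gamma$-density bounds the distance to the knots. Inequality (4.8) bounds $\bar G_n-\mathbb G_n$. The bound for $\bar F_n$ follows from (2.1), since $\sup|\xi_n|=O((\log n/n)^{1/2})$. □

## 5. Proofs of the limit theorems.

5.1. *Uniqueness.* Testing two solutions against each other's knot measures is the uniqueness argument of [11] for $k=2$. Proposition 4.1 controls the boundary terms that arise for general $k$.

**LEMMA 5.1.** *Let $f_1,f_2\in\mathcal K(\mathbb R)$ satisfy $f_i(t)-p(t)=o(|t|^\beta)$ as $|t|\to\infty$. Then each $S(f_i)$ is unbounded in both directions. If $\Delta\in C^k(\mathbb R)$ satisfies $\Delta^{(k)}=f_1-f_2$, with $\Delta\le0$ on $S(f_1)$ and $\Delta\ge0$ on $S(f_2)$, then $\Delta\equiv0$.*

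PROOF. As $R\to\infty$, the functions $R^{-\beta}f_i(R\,\cdot)$ converge to $p$ uniformly on $[-2,2]$. They therefore have $\gamma$-dense knots for all $R\ge R_0$, which proves the first claim.

Put $u_R=R^{-\beta}(f_1-f_2)(R\,\cdot)$. Apply (4.4) to $R^{-\beta-k}\Delta(R\,\cdot)$ with $b=0$. For $R\ge R_0$ this gives

$$\|u_{R/2}\|^2=2^{2\beta+1}\int_{-1}^1u_R^2\le\tfrac14\|u_R\|^2.$$

Thus $\|u_R\|\le2^{-m}\|u_{2^mR}\|\to0$ as $m\to\infty$, and $f_1=f_2$. So $\Delta$ is a polynomial vanishing on the infinite set $S(f_1)$. □

The difference of two functions satisfying (i)–(iv) of Theorem 3.1 meets these hypotheses. Hence there is at most one $H$ for each continuous path $W$.

The set of pairs $(W,H)\in C(\mathbb R)\times C^k(\mathbb R)$ satisfying (i)–(iii) is closed, by Lemma 4.1(ii), and (iv) is a Borel condition. The Lusin–Souslin theorem ([13], Section 15.A) states that an injective Borel map between standard Borel spaces has Borel image and Borel inverse. It shows that the set $\Omega$ of paths for which $H$ exists is Borel, and that $W\mapsto H$ is Borel on $\Omega$.

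5.2. *Convergence of the localized estimators.* Assume (A). Since $\rho$ is monotone, $\rho(rt)/\rho(r)\to t^\beta$ uniformly for bounded $t>0$. It follows that (3.1) holds locally uniformly in $t\in\mathbb R$. By Lemma 4.1(ii),
$$r^j\{g_0^{(j)}(x_0)-P^{(j)}(0)\}/\rho(r)\to p^{(j)}(0)=0,\qquad j<k.$$
As $\rho(r)=o(r^{k-1})$, we conclude that

$$P^{(j)}(0)=g_0^{(j)}(x_0),\qquad j<k.\tag{5.1}$$

Let $f_n^{\rm loc}$, $\Delta_n^{\rm loc}$ and $W_n$ be the functions $f$, $\Delta$ and $z$ of Section 4.3 for $x=x_0$, $r=h_n$ and $s=\rho(h_n)$. Put

$$N_n=\max_{m\ge0:\ 2^mh_n\le x_0/4}\ 2^{-m}\sup_{|t|\le2^{m+1}}|W_n(t)|,$$

$$e_n=\sup_{[x_0/2,\,2x_0]}\big(|\hat g_n-g_0|+|\tilde g_n-g_0|\big).$$

By Lemmas A.1 and A.2, every subsequence has a further subsequence along which $(W_n,N_n,e_n)$ converges in law. Apply Skorokhod's representation, and then draw each sample from its conditional law given this triple. Along that subsequence we may thus assume that, almost surely,

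$$W_n\to W\text{ locally uniformly},\qquad N_n\to N<\infty,\qquad e_n\to0.\tag{5.2}$$

**PROPOSITION 5.1.** *At every outcome where (5.2) holds, $W\in\Omega$. For both estimators, $f_n^{\rm loc}\to H^{(k)}$ and $\Delta_n^{\rm loc}\to H-Y$ locally uniformly, and*

$$\bar G_n(x_0)-\mathbb G_n(x_0)=O(h_n\rho(h_n)).\tag{5.3}$$

PROOF. Fix $\varepsilon\le\varepsilon_*$ and the corresponding $\delta$. Choose $r_*\in(0,x_0/4)$ such that $|g_0(x_0)/g_0(y)-1|\le\delta/2$ for $|y-x_0|\le2r_*$ and such that, for all $r\le r_*$,

$$\rho(r)\le2^{\beta+1/2}\rho(r/2),\qquad\Big\|\frac{g_0(x_0+r\,\cdot)-P(r\,\cdot)}{\rho(r)}-p\Big\|\le\varepsilon.$$

Take $r_m=2^mh_n$ and $s_m=\rho(r_m)$. Let $M=M_n\to\infty$ be the largest index with $r_M\le r_*$. Condition (a) of Proposition 4.2 holds by construction. Condition (b) holds for large $n$, because $s_M\ge\rho(r_*/2)$ and $e_n\to0$.

Choose $L=L(\varepsilon)\ge0$ with $N2^{-L\beta}<\delta$. For $L\le m\le M$,

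$$\sup_{[-2,2]}|z_m|\le N_n\frac{\rho(h_n)}{\rho(2^mh_n)}\le N_n\frac{\rho(h_n)}{\rho(2^Lh_n)}\to N2^{-L\beta}.$$

So (c) also holds for large $n$. Proposition 4.2 applies, and (4.8) gives (5.3).

For each fixed $m\ge L$ we have $s_m/s_0\to2^{m\beta}$. Hence (4.7) bounds $f_n^{\rm loc}$, $\Delta_n^{\rm loc}$ and their first $k-1$ derivatives on every compact set, for large $n$. From any subsequence we can extract another along which $f_n^{\rm loc}\to f\in\mathcal K(\mathbb R)$ locally uniformly and the numbers $(\Delta_n^{\rm loc})^{(j)}(0)$, $j<k$, converge.

At scale $h_n$ the weight $w$ tends to $1$ locally uniformly, so (4.6) shows that $b\to W$ locally uniformly. By (4.1), $\Delta_n^{\rm loc}$ converges locally uniformly to a function $D\ge0$ satisfying

$$D^{(k-1)}(t)=D^{(k-1)}(0)+\int_0^t(f-p)-W(t).\tag{5.4}$$

Each point of $S(f)$ is a limit of knots of $f_n^{\rm loc}$, so $D=0$ on $S(f)$. Thus $H=Y+D$ has $H^{(k)}=f$ and satisfies (i)–(iii).

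Passing to the limit in $\|u_m\|\le\varepsilon$ gives $\|2^{-m\beta}f(2^m\cdot)-p\|\le\varepsilon$ for all $m\ge L(\varepsilon)$. Since $\varepsilon$ was arbitrary, these norms tend to zero. By Lemma 4.1(ii), $2^{-m\beta}f(2^m\cdot)\to p$ uniformly on $[-1,1]$, which is (iv). By uniqueness, the limit depends neither on the extracted subsequence nor on the estimator. □

5.3. *Existence and the contact set.*

PROOF OF THEOREM 3.1. For any $p$, some $k$-monotone density satisfies (A) at $x_0=1$. Indeed, the function
$$x\mapsto\int_{-1/2}^{1/2}\frac{(1+y-x)_+^{k-1}}{(k-1)!}\,d\mu_p(y)$$
differs from $p(x-1)$ near $1$ by a polynomial of degree less than $k$. Normalize it, and take for $\rho$ the corresponding multiple of $r^\beta$. Proposition 5.1 then shows that $\Omega$ has Wiener measure one.

Write $D=H-Y$ and $f=H^{(k)}$. In view of Section 5.1, it remains to prove that, almost surely, $\{D=0\}\subset S(f)$ and $D(0)>0$.

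*A perturbation.* For a nonzero $\psi\in C_c^\infty(\mathbb R)$, put $v=\psi^{(k-1)}-\psi^{(k-1)}(0)$. This is a nonzero Cameron–Martin direction, so $W=W^\perp+\zeta v$ with $\zeta$ a nondegenerate normal variable independent of $W^\perp$. A Borel set of paths is therefore null if it meets each line in direction $v$ at most once.

Suppose that two paths $W_{(1)},W_{(2)}\in\Omega$ satisfy $W_{(1)}-W_{(2)}=\theta v$ with $\theta>0$, and denote their solutions by $(f_i,D_i)$. By (5.4), the function $\Delta=D_1-D_2+\theta\psi$ has $\Delta^{(k)}=f_1-f_2$. If $\psi$ vanishes on $S(f_1)\cup S(f_2)$, then Lemma 5.1 applies and gives

$$D_2=D_1+\theta\psi.\tag{5.5}$$

*Every contact point is a knot.* Let $B\subset U$ be a compact and an open interval, both with rational endpoints. Consider the event that $S(f)\cap U=\emptyset$ and $\min_BD=0$. Choose $\psi\in C_c^\infty(U)$ positive on $B$. If both paths above belonged to this event, (5.5) would give $D_2>0$ on $B$, a contradiction. So the event is null. A countable union over $B$ and $U$ proves the claim.

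*Contact points do not accumulate at the origin.* Let $Z$ be the $(k-1)$-fold primitive of $W$ starting from $0$. By scaling, the event that $Z(1/i)>i^{-k+1/2}$ for infinitely many integers $i$ has probability at least $\Pr(Z(1)>1)>0$. By Blumenthal's zero–one law it has probability one.

If $D^{(j)}(0)=0$ for all $j<k$, then (5.4) gives $D(t)=-Z(t)+O(|t|^k)$, which contradicts $D\ge0$ on this event. Thus the Taylor polynomial of $D\in C^{k-1}$ at $0$ is almost surely nonzero, and $D$ has no zeros in some punctured neighborhood of $0$.

*The origin is not a contact point.* By the previous step, it suffices to show that for each rational $r>0$ the event
$$\{D(0)=0,\ S(f)\cap(-r,r)\subset\{0\}\}$$
is null. On this event $D'(0)=0$, because $D$ is nonnegative and $C^1$. Choose $\psi\in C_c^\infty(-r,r)$ with $\psi(0)=0$ and $\psi'(0)=1$. If both paths belonged to the event, differentiating (5.5) at $0$ would give $\theta=0$. So this event is null as well. □

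5.4. *The estimators and their knots.*

PROOF OF THEOREM 3.2. It suffices to argue along a subsequence on which (5.2) holds. Almost surely $0\notin S(H^{(k)})$. Proposition 5.1 and Lemma 4.1(ii) therefore give $(f_n^{\rm loc})^{(j)}(0)\to H^{(k+j)}(0)$ for every $j<k$. By (5.1), this is (3.2).

By (5.3) and $\xi_n(x_0)=O_p(n^{-1/2})$, we have $\bar G_n(x_0)-G_0(x_0)=O_p(h_n^{1/2}\rho(h_n))$. Insert this and (3.2) in (2.1). After multiplication by $h_n^{k-1}/\rho(h_n)$, only the term $j=k$ survives, which proves (3.3).

For the knots we use both $f_n^{\rm loc}$ and $\Delta_n^{\rm loc}$, as is done for $k=2$ in [6]. On a compact subinterval of $(\tau^-,\tau^+)$, the function $H-Y$ is bounded away from zero. For large $n$, therefore, $\Delta_n^{\rm loc}>0$ there, and $f_n^{\rm loc}$ has no knots there. On the other hand, $\tau^\pm\in S(H^{(k)})$, so every neighborhood of either point eventually contains a knot of $f_n^{\rm loc}$. This proves (3.4).

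All these limits hold in probability on one space, with the same $H$ for both estimators. Hence they hold jointly in law.

Finally, $S(H^{(k)})$ has infinitely many points on each side of $0$. Disjoint bounded neighborhoods of $i$ such points eventually all contain knots of $f_n^{\rm loc}$. This gives the last assertion. □

## 6. Conclusions and discussion.

The limit distribution proposed in [3] is correct for every $k$, once the condition at infinity on the limit process is amended. It is the case $\beta=k$ of a wider family of limits. The proof needs no lower bound on the spacing of the knots, which was one of the repairs suggested in [2].

Several questions lie outside these results. Assumption (A) excludes the boundary point $0$, atoms of $F_0$, and points next to which $g_0$ is a polynomial of degree less than $k$. We have not decided whether the contact set of $H$ is locally finite. Our constants depend on $k$, so the argument gives no limit theory for completely monotone densities.

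## APPENDIX: CONSISTENCY AND EMPIRICAL PROCESS BOUNDS

Consistency is studied in [5]. We include a proof to make clear that no integrability condition on $g_0^2$ is needed for the LSE. The argument for the MLE is the standard one; see [5, 12].

**LEMMA A.1.** *For every $k$-monotone density $g_0$, almost surely $\bar g_n\to g_0$ locally uniformly on $(0,\infty)$.*

PROOF. Fix an outcome with $\sup|\xi_n|\to0$.

*The MLE.* By Lemma 4.1, it suffices to identify each locally uniform subsequential limit $g$. Such a limit has $\int g\le1$. Integrating $k!\,y^{-k}D_n(y)\ge0$ against $dF_0(y)$ gives $\int(g_0/\hat g_n)\,d\mathbb G_n\le1$. Hence $\int_\epsilon^{1/\epsilon}g_0^2/(g+\epsilon)\le1$ for every $\epsilon\in(0,1)$, and so $\int g_0^2/g\le1$, with the convention $0/0=0$. It follows that $\int(g_0-g)^2/g\le0$, and $g=g_0$.

*The LSE.* At a knot $\tau$, Chebyshev's integral inequality for two nonincreasing functions and (2.2) give

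$$\frac1k\tilde G_n(\tau)\le\int_0^\tau(1-t/\tau)^{k-1}\tilde g_n(t)\,dt\le\mathbb G_n(\tau).\tag{A.1}$$

Taking the largest knot shows that $\int\tilde g_n\le k$. So any subsequence has a further one along which $\tilde g_n\to g$ locally uniformly and $\tilde G_n(x)\to\lambda+\int_0^xg$ for all $x>0$. Here $\lambda\ge0$, and $g\in\mathcal K(0,\infty)$ is integrable and nonincreasing.

Put $u=g-g_0$ and $U(x)=\int_0^xu$. Then $D_n$ converges locally uniformly to the $(k-1)$-fold primitive $D$ of $\lambda+U$ starting from $0$. We have $D\ge0$, and $D=0$ on $S(g)$.

Suppose that $\lambda>0$. Then $D>0$ on some interval $(0,r]$. The last knot $\sigma_n$ of $\tilde g_n$ in $(0,r]$, taken as $0$ if there is none, must tend to $0$. By (A.1), $\tilde G_n(\sigma_n)\to0$. On $[\sigma_n,r]$, the function $\tilde g_n$ is a nonnegative polynomial of degree less than $k$ with integral at most $k$, so it is bounded uniformly for large $n$. Thus $\lambda\le Cx$ for all $x\in(0,r)$, a contradiction. Hence $\lambda=0$.

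Choose smooth cutoffs $0\le\chi_\epsilon\le1$, supported in $[\epsilon,2/\epsilon]$ and equal to $1$ on $[2\epsilon,1/\epsilon]$, with $|\chi_\epsilon^{(i)}(x)|\le Cx^{-i}$ for $i\le k$. Then

$$0\ge\int\chi_\epsilon\,xD\,d(\mu_g-\mu_{g_0})=\int(\chi_\epsilon\,xD)^{(k)}u.$$

We have $(xD)^{(k)}=xu+kU$, and $|(xD)^{(j)}|\le Cx^{k-j}$ for $j<k$. The terms containing derivatives of $\chi_\epsilon$ are therefore bounded by a constant times the integral of $|u|$ outside $[2\epsilon,1/\epsilon]$. Letting $\epsilon\downarrow0$ gives

$$0\ge\int_0^\infty xu(x)^2\,dx+\frac k2U(\infty)^2,$$

so $u=0$. □

**LEMMA A.2.** (i) *Under* (A), *$W_n$ converges weakly to $W$, uniformly on compact sets, and $N_n=O_p(1)$.*

(ii) *There is a constant $C$ such that, almost surely, for all large $n$ and all $x,y$,*

$$|\xi_n(y)-\xi_n(x)|\le C\Big(\sqrt{|G_0(y)-G_0(x)|\,\frac{\log n}n}+\frac{\log n}n\Big).$$

PROOF. (i) We have $h_n\rho(h_n)=(g_0(x_0)h_n/n)^{1/2}$, $h_n\to0$ and $nh_n\to\infty$. The first claim is thus the usual invariance principle for the local empirical process. Intervals form a VC class, the covariances converge by continuity of $g_0$, and $nh_n\to\infty$ gives the Lindeberg condition; see [16], Theorem 2.11.22.

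The maximal inequality in [16], Theorem 2.14.1, gives, for any interval $B$,
$$E\sup_{x,y\in B}|\xi_n(y)-\xi_n(x)|\le C\Big(n^{-1}\int_Bg_0\Big)^{1/2}.$$
Hence $E\sup_{|t|\le T}|W_n(t)|\le C\sqrt T$ when $Th_n\le x_0/2$, and $EN_n\le C\sum_{m\ge0}2^{-m/2}$.

(ii) By the probability integral transform, assume that the sample is uniform. Bernstein's inequality and a union bound give the stated inequality for all pairs of points in $\{0,1/n,\dots,1\}$, outside an event of probability $O(n^{-2})$. Monotonicity of $\mathbb G_n$ extends it to all pairs, with a larger constant. The Borel–Cantelli lemma completes the proof. □
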